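\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On a conjecture about the multiplicative loop\\ of a finite semifield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the multiplicative loop of a semifield of dimension $n$ over its centre $\F_q$ is generated by one element as soon as $q$ exceeds a fixed power of $n$. Hence a conjecture of Levchuk and Kravtsova holds in every dimension, with at most finitely many exceptions in each.
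\end{abstract}

\medskip

\noindent
{\bf MSC:} 12K10; 17A35; 20N05; 20G40\\
{\bf Keywords:} Finite semifields; Loops; Primitive elements

\section{Introduction}

The multiplicative group of a finite field is cyclic, and it is natural to ask how much of this survives without the associative law. Wene \cite{Wene} conjectured in 1991 that the non-zero elements of a finite semifield are always the left, or the right, powers of one element. This is false \cite{Rua,HR}. The weaker statement in which all bracketings are allowed is a conjecture of Levchuk and Kravtsova \cite{LK}, and no counterexample to it is known. Here we prove it for all semifields whose centre is at least polynomially large in the dimension.

A \emph{semifield} is a finite ring $S$ with identity $1\neq 0$ and without zero divisors, whose multiplication need not be associative. It is \emph{proper} if it is not a field. Its \emph{centre} consists of the elements which commute and associate with all elements. The centre is a field $\F_q$, and $S$ is an $\F_q$-algebra of some dimension $n$. The set $S^*=S\setminus\{0\}$ is a loop under multiplication. For $b\in S^*$ let $\la b\ra$ be the subloop generated by $b$. Since $S$ is finite, $\la b\ra$ is the set of all products of copies of $b$, bracketed in any way. The conjecture of \cite{LK} asserts that every semifield contains an element $b$ with $\la b\ra=S^*$.

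The left powers of $b$ are $b^{(0)}=1$ and $b^{(k+1)}=b\,b^{(k)}$. If they exhaust $S^*$ for some $b$, then $S$ is \emph{left primitive}, and right primitivity is defined symmetrically. Either property implies the conjecture for $S$. To our knowledge, all previous results on arbitrary semifields of a given dimension were obtained in this way. They concern prime dimensions (R\'ua \cite{Rua}, Gow and Sheekey \cite{GS}) and dimension four (R\'ua \cite{Rua4,Rua4even}). A proof by inspection of a list of semifields is out of reach. New examples over arbitrarily large centres have recently been found already in dimension five \cite{NZ}, and in every characteristic the number of isotopy classes is not bounded by a polynomial in the order \cite{KW,KSZ}.

We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. If $S$ is a proper semifield of dimension $n$ over its centre $\F_q$, then fewer than $n^{c}q^{n-1/2}$ of the $q^n$ elements of $S$ fail to generate the loop $S^*$. In particular, the multiplicative loop of every semifield with $q\geq n^{2c}$ is generated by one element.
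\end{theorem}

There is no assumption on the characteristic, on the nuclei or on the factorization of $n$. The theorem also shows that proper semifields behave differently from fields. In a field of odd order at most half of the elements are generators, whereas in a proper semifield with large centre almost all of them are. We do not settle the conjecture in the remaining range $q<n^{2c}$, and we make no claim about left or right primitivity.

The proof studies the linear group $G_b$ generated by the left and right multiplications by the elements of $\la b\ra$. If $G_b$ contains $\SL(n,q)$, then $b$ generates $S^*$. We first show in Lemma \ref{regular} that most elements $a$ are regular, in the sense that their left powers span $S$ and their multiplication maps have distinct eigenvalues. This uses the determinant of the generic multiplication map, a form which is also the starting point of \cite{Men,GS}. Next, Proposition \ref{criterion} gives conditions on the eigenvalues of a single element which force a primitive linear group to contain $\SL(n,q)$. As in the work of Kantor and Lubotzky on random generation \cite{KaLu}, we go through Aschbacher's classes, and here we depend on the classification of finite simple groups. The use of eigenvalues without multiplicative relations is familiar from the theory of Zariski dense subgroups; see \cite{PR}. Finally, we verify the conditions for almost all translates $a+s$, $s\in\F_q$, of a regular element. The outcome, Theorem \ref{translates}, is a non-associative counterpart of the theorem of Davenport \cite{Dav} and Carlitz \cite{Car} on primitive elements of the form $a+s$ in finite fields.

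\section{Preliminary results}

The following was known about the conjecture.
\begin{itemize}
\item Semifields of dimension three over their centre are left and right primitive \cite{Rua}.
\item So are semifields of prime dimension over a sufficiently large centre \cite{GS}. For dimension four see \cite{Rua4,Rua4even}.
\item There are semifields of orders $32$ and $64$ which are neither left nor right primitive \cite{Rua,HR}. Their loops are nevertheless generated by one element \cite{LK}. Further non-primitive semifields, of order $256$, were announced in \cite{RC}.
\end{itemize}

From now on $S$ is a proper semifield of dimension $n$ over its centre $\F_q$, and $p$ is its characteristic. A unital algebra of dimension at most two is associative, so $n\geq 3$. For $x\in S$ we have the $\F_q$-linear maps
\[L_x\colon y\mapsto xy,\qquad R_x\colon y\mapsto yx.\]
They depend linearly on $x$ and are invertible for $x\neq 0$. We let them act also on $\overline S=S\otimes_{\F_q}\Fb$, and eigenvalues are always taken in an algebraic closure. For $b\in S^*$ put
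\[G_b=\la L_h,R_h : h\in\la b\ra\ra\leq \GL(n,q).\]
This is a subgroup of the multiplication group of $S^*$, which was studied by Nagy \cite{Nagy}. The set $\la b\ra$ is invariant under $G_b$, and $\SL(n,q)$ is transitive on non-zero vectors. This gives our first lemma.

\begin{lemma}\label{orbit}
If $G_b$ contains $\SL(n,q)$, then $\la b\ra=S^*$.
\end{lemma}

The second one is a standard property of central simple algebras.

\begin{lemma}\label{absirr}
No subspace of $\overline S$ other than $0$ and $\overline S$ is invariant under all the maps $L_x$, $R_x$ with $x\in S$.
\end{lemma}
\begin{proof}
These maps act irreducibly on $S$, because $Sy=S$ for $y\neq 0$. Let $\varphi$ be an endomorphism commuting with all of them and put $z=\varphi(1)$. Then $\varphi(x)=xz=zx$ and $\varphi(xy)=\varphi(x)y=x\varphi(y)$ for all $x,y\in S$. Hence
\[z(xy)=(zx)y,\qquad (xz)y=x(zy),\qquad (xy)z=x(yz),\]
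so $z\in\F_q$ and $\varphi$ is a scalar. By Wedderburn's theorem the maps generate the algebra $\mathrm{End}_{\F_q}(S)$, and the assertion follows.
\end{proof}

We need Aschbacher's theorem \cite{Asch} in the form below; see \cite[Section 1.2]{KL}. We write $Z$ for the group of scalar matrices in $\GL(n,q)$. The classes $\mathcal C_2$ and $\mathcal C_3$ are merged in (A1), since a group which normalizes an extension field of $\F_q$ permutes the eigenspaces of that field over $\Fb$.

\begin{result}\label{aschbacher}
Let $n\geq 3$ and let $G$ be an absolutely irreducible subgroup of $\GL(n,q)$ which does not contain $\SL(n,q)$. Put $\overline G=GZ/Z$. Then at least one of the following holds.
\begin{enumerate}[\rm({A}1)]
\item $G$ permutes the summands of a decomposition of $\Fb^{\,n}$ into a direct sum of at least two non-zero subspaces.
\item $G$ preserves a decomposition $\F_q^n=V_1\otimes\cdots\otimes V_t$ with $t\geq 2$ and all $\dim V_i\geq 2$, possibly permuting the factors.
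\item $G$ is conjugate to a subgroup of $Z\cdot\GL(n,q_0)$ for a proper subfield $\F_{q_0}$ of $\F_q$, or to a subgroup of $Z\cdot\mathrm{GU}(n,q_0)$ with $q=q_0^2$.
\item $G$ preserves a non-degenerate bilinear form up to scalars.
\item $n=r^k$ for a prime $r$, and $\overline G$ is contained in an extension of an elementary abelian group of order $r^{2k}$ by a subgroup of $\mathrm{Sp}(2k,r)$.
\item $T\leq \overline G\leq \Aut(T)$ for a non-abelian simple group $T$. The last term $\widehat T$ of the derived series of $G$ is a quasisimple cover of $T$. It is absolutely irreducible, it cannot be realized over a proper subfield of $\F_q$, and it preserves no non-degenerate Hermitian form.
\end{enumerate}
\end{result}

For (A6) we collect some facts on groups of Lie type. If $T$ is a simple classical group, let $\F_u^d$ be its natural module. If $T$ is exceptional, let $\F_u^d$ be its adjoint module, so that $d\leq 248$. For the twisted types ${}^2A_l$, ${}^2E_6$ and ${}^3D_4$, the field $\F_u$ is the quadratic or cubic extension over which the group splits.

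\begin{result}\label{lie}
There are absolute constants $C,\varepsilon>0$ such that the following hold for all but finitely many simple groups $T$ of Lie type. Let $\ell$ be the characteristic of $T$.
\begin{enumerate}[\rm(i)]
\item $\Aut(T)$ has a normal subgroup of index at most $6\log_2u$ which embeds in $\mathrm{PGL}(d,u)$. Moreover $|\Out(T)|\leq C\log_2|T|$.
\item Every non-trivial irreducible projective representation of $T$ in characteristic different from $\ell$ has degree at least $u^{\varepsilon d}$.
\item Every quasisimple cover of $T$ is a quotient of the fixed point group $\mathbf G^F$ of a Steinberg endomorphism $F$ of a simple, simply connected algebraic group $\mathbf G$ over $\overline{\F}_\ell$. Every irreducible representation of $\mathbf G^F$ over $\overline{\F}_\ell$ is the restriction of a rational representation of $\mathbf G$.
\end{enumerate}
\end{result}

The subgroup in (i) is the group of inner-diagonal automorphisms. Part (ii) is a weak form of the bounds of Landazuri and Seitz \cite{LS}, and the last assertion of (iii) is Steinberg's restriction theorem \cite{St}. For all three parts see also \cite[Chapters 2 and 5]{KL}.

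Before the proof, we record what Theorem \ref{main} says about possible counterexamples.

\begin{corollary}
For each $n$, only finitely many semifields of dimension $n$ over their centre can have a multiplicative loop which is not generated by one element. Over all dimensions together, at most $(\log_2X)^{2c+1}$ integers up to $X$ can be the order of such a semifield.
\end{corollary}
\begin{proof}
Such a semifield has $q<n^{2c}$, which gives the first claim. If its order is $p^e\leq X$, then $n\leq e\leq\log_2X$ and $p\leq q<(\log_2X)^{2c}$.
\end{proof}

\section{The proof of the conjecture for large centres}

We call $a\in S$ \emph{regular} if each of $L_a$ and $R_a$ has $n$ distinct eigenvalues and $a^{(0)},a^{(1)},\ldots,a^{(n-1)}$ is a basis of $S$. The last condition says that $1$ is a cyclic vector of $L_a$. For $s\in\F_q$ we have $L_{a+s}=L_a+sI$ and $R_{a+s}=R_a+sI$. Therefore the regular elements form a union of cosets of $\F_q$, and none of them lies in $\F_q$.

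\begin{lemma}\label{regular}
At most $\frac52n(n-1)q^{n-1}$ elements of $S$ are not regular.
\end{lemma}
\begin{proof}
Take a basis $e_1=1,e_2,\ldots,e_n$ of $S$ and indeterminates $X=(X_1,\ldots,X_n)$. Put $L_X=\sum_i X_iL_{e_i}$ and $D(X)=\det L_X$. This is a form of degree $n$ whose only zero in $\F_q^n$ is $0$. By Chevalley's theorem \cite[Chapter 6]{LN}, a non-constant factor of $D$ over $\F_q$ of degree less than $n$ would have a non-trivial zero. Hence $D$ is irreducible over $\F_q$. The characteristic polynomial of $L_X$ is
\[P(t)=D(t-X_1,-X_2,\ldots,-X_n).\]
It is therefore irreducible in $\F_q[X,t]$, and by Gauss's lemma it is irreducible over the field $\F_q(X)$.

We claim that $P$ is separable. We have
\[\sum_{x\in\F_q^n}D(x)^{q-1}=q^n-1\neq 0 \quad\mbox{in } \F_q.\]
The sum of a monomial over $\F_q^n$ vanishes unless each of its $n$ exponents is a positive multiple of $q-1$. As $D^{q-1}$ is homogeneous of degree $n(q-1)$, it must contain the monomial $(X_1\cdots X_n)^{q-1}$. Since $p\nmid q-1$, it follows that $D\notin\F_q[X_1^p,X_2,\ldots,X_n]$. Thus $P'(t)\neq 0$, which proves the claim. So the discriminant of $P$ is a non-zero form of degree $n(n-1)$ in $X$. The same argument applies to right multiplication.

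As $P$ is irreducible, every non-zero vector of $\F_q(X)^n$ is a cyclic vector of $L_X$. Hence $\det(e_1,L_Xe_1,\ldots,L_X^{n-1}e_1)$ is a non-zero form of degree $n(n-1)/2$. The elements which are not regular are the zeros of the product of this form and the two discriminants. A non-zero polynomial of degree $k$ has at most $kq^{n-1}$ zeros in $\F_q^n$, and the lemma follows.
\end{proof}

\subsection{Groups containing a Sidon element}

Let $g\in\GL(n,\Fb)$ have eigenvalues $\lambda_1,\ldots,\lambda_n$, listed with multiplicity. The \emph{ratios} of $g$ are the $n(n-1)$ quotients $\lambda_i/\lambda_j$ with $i\neq j$. We say that $g$ is a \emph{Sidon element} if they are pairwise distinct. In this case no ratio equals $1$, since otherwise $\lambda_i/\lambda_j=\lambda_j/\lambda_i$. We also put
\[\delta(g)=\prod_{i\neq j}\left(1-\frac{\lambda_i}{\lambda_j}\right),\]
which lies in $\F_q$ when $g\in\GL(n,q)$. The ratios do not change when $g$ is conjugated or multiplied by a scalar.

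\begin{lemma}\label{algebraic}
Let $\mathbf H$ be a closed, connected, semisimple and irreducible subgroup of $\SL(n,\Fb)$. If $\mathbf H$ contains a Sidon element, then $\mathbf H=\SL(n,\Fb)$.
\end{lemma}
\begin{proof}
A Sidon element $h\in\mathbf H$ has distinct eigenvalues. So it is semisimple and lies in a maximal torus $\mathbf T$ of $\mathbf H$, and $\mathbf T$ is diagonal in an eigenbasis $v_1,\ldots,v_n$ of $h$. Under conjugation, the matrix units $E_{ij}$ with $i\neq j$ afford pairwise distinct non-trivial characters of $\mathbf T$, as one sees by evaluating at $h$. Hence the Lie algebra $\mathfrak h$ of $\mathbf H$ is spanned by diagonal matrices and by certain $E_{ij}$, one for each root of $\mathbf H$.

Write $i\sim j$ if $i=j$ or $E_{ij}\in\mathfrak h$. This relation is symmetric because the negative of a root is a root. It is transitive because $[E_{ij},E_{jk}]=E_{ik}$ for $i\neq k$. Each class $J$ gives an irreducible $\mathfrak h$-module $V_J=\la v_i:i\in J\ra_{\Fb}$, and $\Fb^{\,n}$ is the direct sum of these modules.

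Since $\mathbf H\neq 1$, there is a class $J$ containing two indices $i\neq j$. The element $E_{ij}$ of $\mathfrak h$ annihilates every summand except $V_J$, so $V_J$ is a homogeneous component. The group $\mathbf H$ normalizes $\mathfrak h$ and thus permutes the finitely many homogeneous components. Being connected, it fixes $V_J$, and by irreducibility $J=\{1,\ldots,n\}$. Then $\mathfrak h$ contains all matrices of trace zero, so $\dim\mathbf H\geq n^2-1$.
\end{proof}

\begin{proposition}\label{criterion}
There is an absolute constant $c_0\geq 2$ with the following property. Let $n\geq 3$, and let $G\leq\GL(n,q)$ be absolutely irreducible and not as in {\rm(A1)}. Suppose that $G$ contains an element $g$ such that
\begin{itemize}
\item $g^m$ is a Sidon element for every integer $m$ with $1\leq m\leq M:=n^{c_0}\log_2q$,
\item $\delta(g)$ lies in no proper subfield of $\F_q$.
\end{itemize}
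Then $G$ contains $\SL(n,q)$.
\end{proposition}
\begin{proof}
Otherwise $G$ is as in one of the cases (A2)--(A6) of Result \ref{aschbacher}. We obtain a contradiction in each case, provided that $c_0$ is large enough. Let $\bar g$ be the image of $g$ in $\overline G$. If $m$ is the order of $\bar g$, then $g^m$ is scalar, so
\begin{equation}\label{order}
\mbox{the order of $\bar g$ is greater than $n^{c_0}$.}
\end{equation}
We will use that an element $y\in\GL(d,u)$ has order less than $u^d$. Indeed, its powers lie in the algebra $\F_u[y]$, which has dimension at most $d$.

\medskip
\noindent
{\bf Case (A2).} The order $m$ of the permutation induced by $g$ on the factors is at most the product of its cycle lengths, so $m\leq 2^t\leq n$. We can write $g^m=g_1\otimes g_2$, where both matrices have size at least two. If $\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$ are their eigenvalues, then
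\[\frac{\alpha_1\beta_1}{\alpha_2\beta_1}=\frac{\alpha_1\beta_2}{\alpha_2\beta_2}.\]
So $g^m$ is not a Sidon element.

\medskip
\noindent
{\bf Case (A3).} The eigenvalues of a suitable scalar multiple of $g$ are permuted by $\lambda\mapsto\lambda^{q_0}$ or by $\lambda\mapsto\lambda^{-q_0}$. The set of ratios is closed under inversion, so in both cases it is invariant under $x\mapsto x^{q_0}$. Hence $\delta(g)\in\F_{q_0}$.

\medskip
\noindent
{\bf Case (A4).} For some scalar $\mu$, the matrix $g$ is conjugate to the transpose of $\mu g^{-1}$. So there is a permutation $i\mapsto i'$ with $\lambda_{i'}=\mu/\lambda_i$. Since $n\geq 3$, we can choose $j\notin\{1,1'\}$. Then $\lambda_1/\lambda_j=\lambda_{j'}/\lambda_{1'}$ and $(1,j)\neq(j',1')$. So $g$ is not a Sidon element.

\medskip
\noindent
{\bf Case (A5).} The order of $\bar g$ is at most $r\cdot r^{2k}\leq n^3$, contrary to \eqref{order}.

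\medskip
\noindent
{\bf Case (A6).} By \eqref{order} we have $|\Aut(T)|>3^{c_0}$. So the choice of $c_0$ excludes any fixed finite list of groups $T$. In this way we discard the sporadic groups, the Tits group, $A_5$, $A_6$ and the exceptions in Result \ref{lie}. Three possibilities remain.

\begin{itemize}
\item $T=A_k$ with $k\geq 7$. Then $A_k\leq\overline G\leq S_k$. Let $j$ be prime to the order of $\bar g$. Some $x\in S_k$ conjugates $\bar g$ to $\bar g^{\,j}$, and then $x^2\in\overline G$ conjugates $\bar g$ to $\bar g^{\,j^2}$. Hence the set of ratios of $g$ is invariant under $\omega\mapsto\omega^{j^2}$.

Let $m$ be the multiplicative order of one of the ratios. It divides the order of $\bar g$, so $j$ can be chosen in any invertible residue class modulo $m$. It follows that $(\mathbb Z/m\mathbb Z)^*$ contains at most $n^2$ squares. The number of squares in this group is a multiplicative function of $m$. When $m$ is a power of a prime $r$, it is at least $\kappa_r\sqrt m$, where $\kappa_2=1/\sqrt8$, $\kappa_3=1/\sqrt3$, $\kappa_5=2/\sqrt5$, and $\kappa_r=1$ for $r\geq 7$. So it is at least $\sqrt m/6$ for every $m$. Therefore $m\leq 36n^4\leq M$. But $g^m$ has a ratio equal to $1$, a contradiction.

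\item $T$ is of Lie type in characteristic different from $p$. By Result \ref{lie}(i) and (ii), the order of $\bar g$ is at most $6u^d\log_2u\leq u^{3d}\leq n^{3/\varepsilon}$. This contradicts \eqref{order}.

\item $T$ is of Lie type in characteristic $p$. Let $m$ be the order of the image of $\bar g$ in $\Out(T)$. As $|T|\leq q^{n^2}$, Result \ref{lie}(i) gives $m\leq Cn^2\log_2q\leq M$. A scalar multiple of $g^m$ lies in $\widehat T$, so $\widehat T$ contains a Sidon element.

By Result \ref{lie}(iii) we have $\widehat T=\rho(\mathbf G^F)$ for an irreducible rational representation $\rho$ of $\mathbf G$ on $\Fb^{\,n}$. Lemma \ref{algebraic} yields $\rho(\mathbf G)=\SL(n,\Fb)$. Hence $\mathbf G$ is of type $A_{n-1}$, and $\rho$ is a Frobenius twist of the natural representation or of its dual. Thus $\widehat T$ is conjugate over $\Fb$ to $\SL(n,q_1)$ or to $\mathrm{SU}(n,q_1)$, for some power $q_1$ of $p$.

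The smallest fields over which these two matrix groups can be realized are $\F_{q_1}$ and $\F_{q_1^2}$, respectively. By (A6) this field is $\F_q$. So either $\widehat T=\SL(n,q)$, or $\widehat T$ preserves a non-degenerate Hermitian form. Both possibilities were excluded. \qedhere
\end{itemize}
\end{proof}

\subsection{The translates of a regular element}

In this subsection $a\in S$ is a fixed regular element, and $\theta_1,\ldots,\theta_n$ are the eigenvalues of $L_a$. We write $b=a+s$ with $s\in\F_q$. Then $b$ is regular, and the eigenvalues $\lambda_i=\theta_i+s$ of $L_b$ are distinct and non-zero. We check the hypotheses of Proposition \ref{criterion} for $G=G_b$ and $g=L_b$.

We will need a basis consisting of left powers whose exponents are prime to $p$. Put
\[K=\begin{cases}\{1,2,\ldots,n\}&\mbox{if }p>n,\\ \{1+pj: 0\leq j\leq n-1\}&\mbox{if }p\leq n.\end{cases}\]
This is a set of $n$ positive integers, each prime to $p$ and at most $n^2$.

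\begin{proposition}\label{basis}
For every $s\in\F_q$, the elements $b^{(k)}$ with $k\in K$ form a basis of $S$, and $G_b$ is absolutely irreducible.
\end{proposition}
\begin{proof}
Since $1$ is a cyclic vector of $L_b$, there is an eigenbasis of $\overline S$ in which it has coordinates $(1,\ldots,1)$. Then $b^{(k)}$ has coordinates $(\lambda_1^k,\ldots,\lambda_n^k)$. The determinant of these vectors, for $k\in K$, is $\lambda_1\cdots\lambda_n$ times the Vandermonde determinant of the $\lambda_i$ or of the $\lambda_i^p$. So it is not zero. Consequently every $L_x$ and every $R_x$ is a linear combination of elements of $G_b$, and Lemma \ref{absirr} gives the second assertion.
\end{proof}

\begin{proposition}\label{primitive}
There are at most $2n^7$ values of $s\in\F_q$ for which $G_b$ is as in {\rm(A1)}.
\end{proposition}
\begin{proof}
Fix $k\in K$ and an integer $r$ with $1\leq r\leq n$. For the moment regard $s$ as an indeterminate. From
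\[b^{(k)}=(L_a+sI)^k(1)=\sum_{j=0}^k\binom kj s^{k-j}a^{(j)}\]
we get
\[L_{b^{(k)}}=s^k\left(I+s^{-1}B\right),\]
where $B$ is a matrix over $\F_q[s^{-1}]$ with constant term $kL_a$. As $p\nmid k$, the eigenvalues $k\theta_i$ of $kL_a$ are distinct. By Hensel's lemma, $B$ has eigenvalues $\beta_i\in\Fb[[s^{-1}]]$ with constant terms $k\theta_i$. So the quotients of two eigenvalues of $L_{b^{(k)}}$ are
\[\frac{1+s^{-1}\beta_i}{1+s^{-1}\beta_j}=1+k(\theta_i-\theta_j)s^{-1}+\cdots,\qquad i\neq j.\]
These series are not constant, so they are not roots of unity. Hence the characteristic polynomial of $(L_{b^{(k)}})^r$ has non-zero discriminant. This discriminant is a polynomial in $s$ of degree at most $krn(n-1)\leq n^5$. The same holds for $(R_{b^{(k)}})^r$, because $R_a$ also has distinct eigenvalues.

As $k$ and $r$ vary we obtain $2n^2$ non-zero polynomials, with at most $2n^7$ roots in total. Let $s\in\F_q$ be none of these roots. Suppose that $G_b$ permutes the non-zero summands of $\overline S=V_1\oplus\cdots\oplus V_t$, where $t\geq 2$. Let $\gamma$ be one of the maps $L_{b^{(k)}}$, $R_{b^{(k)}}$ with $k\in K$, and let $r\leq n$ be the length of the orbit of $V_1$ under $\gamma$. The restrictions of $\gamma^r$ to $V_1$ and to $\gamma(V_1)$ are conjugate. Since $\gamma^r$ has no repeated eigenvalue, $\gamma(V_1)=V_1$. By Proposition \ref{basis} and linearity, $V_1$ is then invariant under all $L_x$ and $R_x$. This contradicts Lemma \ref{absirr}.
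\end{proof}

\begin{proposition}\label{sidon}
There are at most $2n^4M^2$ values of $s\in\F_q$ for which some power $L_b^m$ with $1\leq m\leq M$ is not a Sidon element.
\end{proposition}
\begin{proof}
For such a value of $s$ there are pairs $(i,j)\neq(k,l)$, with $i\neq j$ and $k\neq l$, such that $\psi(s)^m=1$, where
\[\psi(s)=\frac{(\theta_i+s)(\theta_l+s)}{(\theta_j+s)(\theta_k+s)}.\]
The multisets $\{i,l\}$ and $\{j,k\}$ are different, and $\theta_1,\ldots,\theta_n$ are distinct. So $\psi$ is a non-constant rational function, and it takes each value at most twice. There are fewer than $n^4$ choices of the indices, and at most $M^2$ roots of unity of order at most $M$.
\end{proof}

\begin{proposition}\label{subfield}
There are at most $2n^2\sqrt q$ values of $s\in\F_q$ for which $\delta(L_b)$ lies in a proper subfield of $\F_q$.
\end{proposition}
\begin{proof}
We have
\[\delta(L_b)=\frac{\prod_{i\neq j}(\theta_j-\theta_i)}{\prod_j(\theta_j+s)^{n-1}}.\]
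The numerator is non-zero and independent of $s$, so each value is taken at most $n(n-1)$ times. The orders of the proper subfields of $\F_q$ are distinct powers of $p$ not exceeding $\sqrt q$. Hence these subfields contain fewer than $2\sqrt q$ elements in total.
\end{proof}

\begin{theorem}\label{translates}
Let $a$ be a regular element of the proper semifield $S$. For all but at most $n^{2c_0+7}\sqrt q$ values of $s\in\F_q$, the group $G_{a+s}$ contains $\SL(n,q)$, and $a+s$ generates the loop $S^*$.
\end{theorem}
\begin{proof}
Discard the values of $s$ counted in Propositions \ref{primitive}, \ref{sidon} and \ref{subfield}. Since $(\log_2q)^2\leq 5\sqrt q$, $c_0\geq 2$ and $n\geq 3$, their number is at most
\[2n^7+2n^{2c_0+4}(\log_2q)^2+2n^2\sqrt q\leq 14\,n^{2c_0+4}\sqrt q\leq n^{2c_0+7}\sqrt q.\]
For every other $s$, the group $G_b$ is absolutely irreducible by Proposition \ref{basis}, and Proposition \ref{criterion} applies to it with $g=L_b$. So $G_b$ contains $\SL(n,q)$, and Lemma \ref{orbit} gives $\la b\ra=S^*$.
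\end{proof}

It remains to sum over the cosets of $\F_q$.

\begin{proof}[Proof of Theorem \ref{main}]
The regular elements form at most $q^{n-1}$ cosets of $\F_q$. By Lemma \ref{regular} and Theorem \ref{translates}, the number of elements of $S$ which do not generate $S^*$, including $0$, is at most
\[\frac52n(n-1)q^{n-1}+n^{2c_0+7}q^{n-1/2}<n^{2c_0+8}q^{n-1/2}.\]
This is the first assertion, with $c=2c_0+8$. If $q\geq n^{2c}$, then the right hand side is at most $q^n$, so some element of $S$ generates $S^*$. Finally, a semifield which is not proper is a finite field, and its multiplicative group is cyclic.
\end{proof}

\end{document}
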